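# Strength of Fractured Rocks: Limit Law and Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the strength of a large two-dimensional fiber bundle depends on the density $\rho$ of fractures present before loading. Load is shared equally, and the sample fails when broken sites connect its two sides. If the fracture length has a finite second moment, we prove that the strength converges to a deterministic curve with two critical densities $\rho_1<\rho_2$. Below $\rho_1$ the strength is an explicit exponential, with Gaussian fluctuations of order $1/L$. Between $\rho_1$ and $\rho_2$ percolation sets the strength, and the fluctuations are of strictly larger order. The sudden drop seen in simulations is not a jump: the strength is continuous and vanishes linearly at $\rho_2$. No cutoff on the lengths is needed, and the moment condition is optimal among power laws.

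## 1. Introduction

The subject of this paper is the load that an already cracked rock can carry. The fiber bundle description of strength goes back to Peirce [1]. Daniels [2] proved that the strength of an undamaged bundle with equal load sharing is asymptotically Gaussian. Roy, Pradhan, Stroisz and Fjær [3] put such a bundle on an $L\times L$ lattice and added fractures with power-law lengths, in the spirit of discrete fracture networks [4]. In simulations with $L\le128$ and bounded lengths, they saw the strength drop suddenly as fractures were added. For bundles without initial fractures, Pradhan and Chakrabarti [5] asked whether broken fibers percolate before the bundle collapses.

More is known about the geometry alone. Bour and Davy [6] identified 3 as the length exponent above which short faults control connectivity. Teixeira and Ungaretti [7] established the corresponding regimes for random ellipses. Ahlberg, Tassion and Teixeira [8] proved that the transition for random discs is sharp in the density of discs. Baldasso [9] excluded percolation at criticality for a broad class of planar models.

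These results do not give the strength. Loading leaves the fracture density unchanged and breaks single sites. One must therefore show that a few more broken sites can replace a few more fractures of any length. For bounded objects, such comparisons come from the method of Aizenman and Grimmett [10], whose cost grows at least exponentially with the size of the object. Related infinite-range questions have been studied for long-range bond percolation [11], and for Poisson collections of sets in high dimensions and on trees [12].

Our main new step is this comparison in the plane, under a second moment condition only (Lemmas 2 and 3). It leads to the strength curve (Theorem 1) and its fluctuations (Theorem 2). To my knowledge these theorems are new even for bounded lengths. Theorem 3 shows that the range of exponents cannot be enlarged.

## 2. The Fiber Bundle

Each site $v$ of $\Lambda=\{1,\dots,L\}^2$ carries a fiber of unit stiffness. The thresholds $b_v$ are independent and uniform on $[0,1]$. Sites on a fracture are broken from the start, and $U$ denotes the number of other sites. At strain $x$ the bundle carries the load
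$$F(x)=x\,\#\{v\in\Lambda \text{ on no fracture}: b_v\ge x\}.$$

Let $B$ be the union of the fractures and the sites with $b_v\le x$. Let $X_L$ be the least $x\geq 0$ at which $B$ contains a nearest-neighbour path in $\Lambda$ from the left side to the right side.

Under equal load sharing, fibers break in the order of their thresholds, also within an avalanche. The fiber with threshold $y$ breaks when the external load reaches $\max_{x\le y}F(x)$. The strength of [3], per lattice site, is therefore
$$\sigma_L=L^{-2}\max_{x\le X_L}F(x).\tag{1}$$

## 3. Modelling the Fractures

### 3.1. The fracture network

A fracture $\gamma$ is the set of sites on a shortest lattice path between two distinct points of $\mathbb Z^2$. Its length is $\ell=|\gamma|$. This covers the L-shaped fractures of [3] and staircase versions of inclined fractures. Both coordinates are monotone along such a path, so **its intersection with any rectangle is connected**.

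Let $\pi$ be a probability law on shapes, meaning fractures up to translation. We assume that $\pi$ is invariant under lattice rotations and reflections and gives positive weight to two-site fractures. Write $\nu(\gamma)$ for the weight of the shape of $\gamma$, and set
$$\mu=\mathbb E\ell,\qquad \varepsilon(r)=\mathbb E[\ell^2;\ell>r].$$
Until Section 5.3 we assume $\mathbb E\ell^2<\infty$, so that $\varepsilon(r)\to0$. For a power law $\pi(\ell>n)\asymp n^{1-\alpha}$, this means $\alpha>3$.

### 3.2. The sample

Each $\gamma\subset\mathbb Z^2$ occurs an independent Poisson number of times, with mean $\rho\nu(\gamma)$. The sample $\Lambda$ is cut from this medium. There are $\rho$ fractures per site, and a site lies on none of them with probability
$$q=e^{-\mu\rho}.$$

We also treat the *confined* sample. It has exactly $N$ independent fractures, each drawn proportionally to $\nu$ among those contained in $\Lambda$. This is the procedure of [3]. There, two uniform endpoints at distance $d$ are accepted with probability proportional to $d^{-a}$, which gives $\alpha=a-1$ in the absence of a cutoff.

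### 3.3. Notation

Put $t=-\ln(1-x)$. Then $B$ has the law of the union of a Poisson process of *pieces*. These are fractures, with intensity $m(\gamma)=\rho\nu(\gamma)$, and single sites, with intensity $m(\{v\})=t$. By the Harris inequality, increasing events are positively correlated. Write
$$P_L(t,\rho)=\mathbb P(X_L\le x).$$

Let $p_c$ be the site percolation threshold of $\mathbb Z^2$, and let $t_0=-\ln(1-p_c)$. It is known that $1/2<p_c<1$ [13,14]. We take $(t,\rho)\in[0,t_0+1]^2$ and $L$ large. The constants $c,C>0$ depend only on $\pi$ and may change from line to line.

Let $Q_n=\{-n,\dots,n\}^2$. At most $s(s+\ell)$ translates of a fracture meet a square of $s\times s$ sites. Hence, for $s\ge r$,
$$\nu\{\gamma:\ell>r,\ \gamma\text{ meets the square}\}\le\mathbb E[s(s+\ell);\ell>r]\le2(s/r)^2\varepsilon(r).\tag{2}$$
In particular,
$$\tau_n:=\nu\{\gamma:\ell>n,\ \gamma\cap Q_{33n}\ne\emptyset\}\le C\varepsilon(n).$$

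Finally, set
$$\zeta_L=\varepsilon(\sqrt L/4)^{1/2},\qquad M=\lceil\sqrt L+L\sqrt{\zeta_L}\,\rceil=o(L).$$
By (2), the fractures longer than $M/4$ that meet $\Lambda$ have total $\nu$-weight at most $C\zeta_L$.

## 4. Model Dynamics and Growth of the Spanning Fracture

### 4.1. Crossing estimates

This subsection adapts standard finite-size arguments [8,15]. We use four probabilities:

- $e_n$, that $B$ crosses $[-n,n]\times[-3n,3n]$ from left to right;
- $h_n$, that $B$ crosses $[-3n,3n]\times[-n,n]$ from left to right;
- $h_n'$, the same as $h_n$, using only pieces of at most $n$ sites;
- $f_n$, that $B$ connects $Q_n$ to $\partial Q_{3n}$.

Köhler-Schindler and Tassion [16, Theorem 1] give an increasing homeomorphism $\psi$ of $[0,1]$ such that $h_n\ge\psi(e_n)$ for all $n$. This holds for every positively associated bond percolation invariant under the symmetries of $\mathbb Z^2$. We apply it to the bonds with both ends in $B$.

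A crossing of the annulus crosses one of four rectangles the short way. With the Harris inequality, we therefore have
$$1-f_n\ge(1-e_n)^4,\qquad h_n\ge\psi(e_n)\ge\psi(f_n/4),\qquad h_n'\ge h_n-\rho\tau_n.\tag{3}$$
Comparing rectangles, and covering the left side of $\Lambda$ by translates of $Q_n$, gives
$$h_{\lceil L/6\rceil}\le P_L\le e_{\lceil L/6\rceil},\qquad P_L\le Cf_n\quad(L/100\le n\le L/10).\tag{4}$$

Now cover $\partial Q_{10n}$ and $\partial Q_{30n}$ by a bounded number of translates of $Q_n$ centred on them. A path joining the two boundaries crosses two annuli of scale $n$ at distance at least $14n$ from each other. Their crossings by pieces of at most $n$ sites are independent. This gives Gouéré's inequality [15], with an absolute constant $C_0\geq1$:
$$f_{10n}\le C_0f_n^2+\rho\tau_n.\tag{5}$$

Let $c_0=1/(2C_0)$ and $c_1=\psi(c_0/4)^4$. Let $\delta_0$ be the small absolute constant chosen in the next proof. Fix $n_0$ such that
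$$(t_0+1)\tau_n<\tfrac12\min(c_0,c_1,\delta_0)\qquad(n\ge n_0).$$
Call $(t,\rho)$ *low* at a scale $n\ge n_0$ if $f_n<c_0$, and *high* at that scale if $h_n'>1-\delta_0$. Both conditions are open and monotone in $(t,\rho)$. Call the point *$L$-low*, or *$L$-high*, if the condition holds at some scale $n\le M$.

**Lemma 1.**

(a) $P_L\to0$ uniformly over $L$-low points.

(b) $P_L\to1$ uniformly over $L$-high points.

(c) Suppose the point is not $L$-low. Then $t+\rho\ge c$. For $n_0\le n\le M$, with probability at least $c_1/2$, the pieces of at most $n$ sites cover a circuit in $Q_{3n}\setminus Q_{n-1}$ surrounding $Q_{n-1}$.

(d) There is a sequence $\theta_L\to0$ such that, at every point that is not $L$-high, $B$ connects $Q_{\lceil L^{1/4}\rceil}$ to $\partial Q_{\lfloor\sqrt L\rfloor}$ with probability at most $\theta_L$.

*Proof.* (a) By (5), the bound $f_n<c_0$ propagates to all scales $10^jn$. Along these scales,
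$$f_{10^{j+1}n}\le\tfrac12f_{10^jn}+C\varepsilon(10^j).$$
Hence $f_{10^jn}\to0$ uniformly as $j\to\infty$. Now use (4) and $L/M\to\infty$.

(b) To each edge $zz'$ of the lattice $4n\mathbb Z^2$, attach the rectangle spanned by $z+Q_n$ and $z'+Q_n$. Call the edge good if pieces of at most $n$ sites cross the rectangle lengthwise and cross both end squares in the other direction. This has probability at least $1-3\delta_0$. The crossings of adjacent good edges are connected, and the range of dependence is an absolute number of edges.

For small $\delta_0$, the good edges dominate independent bond percolation of parameter $3/4$ [17]. That model crosses large rectangles of bounded aspect ratio with probability tending to one [13]. Since $L/n\ge L/M\to\infty$, the claim follows.

(c) We have $c_0\le f_{n_0}\le|Q_{3n_0}|(t+\mu\rho)$. Four lengthwise crossings form the circuit. By (3) and the Harris inequality, they occur together with probability at least $c_1$. Discarding the longer pieces costs at most $\rho\tau_n$.

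(d) By (3), $f_n\le1-c$ for $n_0\le n\le M$. Consider $k$ annuli at the scales $n_i=10^i\lceil L^{1/4}\rceil\le\sqrt L/3$. A piece of at most $n_i$ sites that meets the $i$th annulus meets no later one. The crossings by such pieces are therefore independent, and the probability in question is at most
$$(1-c)^k+Ck\,\varepsilon(L^{1/4}).$$
Let $k\to\infty$ slowly. ∎

If $\varepsilon$ decays at least like a power, we take $k$ of order $\ln L$. Then $\theta_L$ decays like a power too.

### 4.2. Fractures compared with single fibers

Call a set $S$ *pivotal* if $B\cup S$ crosses $\Lambda$ but $B$ does not. Let $I(S)$ be the probability of this event. It increases with $S$. Russo's formula reads
$$\partial_tP_L=J_0:=\sum_vI(\{v\}),\qquad \partial_\rho P_L=J_1:=\sum_\gamma\nu(\gamma)I(\gamma).$$

The next lemma passes from a pivotal box to a pivotal piece at a cost that does not depend on the size of the box. The idea of producing pivotal elements from circuits goes back to Kesten [18].

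**Lemma 2.** Suppose the point is not $L$-low. For $n_0\le n\le M$ and $z\in\mathbb Z^2$,
$$I(z+Q_{n-1})\le\frac2{c_1}\sum_{\gamma}m(\gamma)I(\gamma),$$
where the sum runs over the pieces of at most $n$ sites that meet $z+Q_{3n}$.

*Proof.* Write $Q=z+Q_{n-1}$. Let $G$ be the set of sites connected to the left side in $B\cap\Lambda$. Let $W$ consist of $G$, its neighbours in $\Lambda$, and the left side. Define $G'$ and $W'$ in the same way from the right side. Both $W$ and $W'$ are connected. If $B$ does not cross, a set $S$ with $S\cap\Lambda$ connected is pivotal exactly when it meets both $W$ and $W'$.

*Conditioning.* Condition on a value of $G$ that does not reach the right side and for which $W$ meets $Q$. This conditioning involves only the pieces meeting $W$. Those that are present have their intersection with $\Lambda$ inside $G$, because that intersection is connected. The pieces avoiding $W$ form an unconditioned Poisson process $\omega$, and $W'$ is an increasing function of $\omega$ alone.

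Let $\omega'$ be a new, independent Poisson process of pieces meeting $W$, with intensity $m$. Then $\omega\cup\omega'$ has the original law. Let $E$ be the event that $W'$, still defined from $\omega$, meets $Q$. Let $O$ be the circuit event of Lemma 1(c) around $Q$ for $\omega\cup\omega'$. Both events are increasing, so
$$\mathbb P(E\cap O\mid G)\ge\tfrac12c_1\,\mathbb P(E\mid G).\tag{6}$$

*An arc inside the sample.* Suppose $E\cap O$ occurs, and call the circuit $\Gamma$. Regard the squares as solid regions. Within $\Lambda$, the set $\Gamma\cap\Lambda$ separates $Q\cap\Lambda$ from $\Lambda\setminus(z+Q_{3n})$. Both of these regions are connected, since $n=o(L)$.

If a closed subset of a solid square separates two points, then one of its components does. This is the Phragmén–Brouwer property [19]. So a single component of $\Gamma\cap\Lambda$ separates the two regions. Each of $W$ and $W'$ meets both regions, and hence meets this component. Thus $\Gamma\cap\Lambda$ contains a lattice path $u_0,\dots,u_k$ with $u_0\in W'$ and $u_k\in W$.

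*A pivotal piece.* Let $u_i$ be the first site of this path covered by a piece $\gamma\in\omega'$ of at most $n$ sites. It exists because $\omega$ cannot cover $u_k$. All earlier sites are covered by $\omega$, and a site of $W'$ covered by $\omega$ belongs to $G'$. By induction, $u_i\in W'$.

So $\gamma$ meets $W$, $W'$ and $z+Q_{3n}$. Bounding the probability that such a piece exists by the expected number of them gives
$$\mathbb P(E\cap O\mid G)\le\sum_\gamma m(\gamma)\,\mathbb P(\gamma\text{ pivotal}\mid G).$$
Since $\mathbb P(E\mid G)=\mathbb P(Q\text{ pivotal}\mid G)$, the lemma follows from (6) on averaging over $G$. ∎

**Lemma 3.** There is a constant $K$ such that, at every point that is not $L$-low,
$$J_1\le KJ_0+C\zeta_L.\tag{7}$$
Moreover, for every integer $r\ge n_0$,
$$\sum_{|\gamma|>r}\nu(\gamma)I(\gamma)\le C\varepsilon(r)(J_0+J_1)+C\zeta_L.\tag{8}$$

*Proof. Long fractures.* Take $k=2r,4r,\dots$ with $2k\le M$. Assign each fracture with $k/2<\ell\le k$ to the point $z\in k\mathbb Z^2$ for which its lexicographically first site lies in $z+[0,k)^2$. The fracture is then contained in $z+Q_{2k-1}$. The weight assigned to each $z$ is $k^2\pi(k/2<\ell\le k)$.

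Apply Lemma 2 with $n=2k$. A piece of at most $2k$ sites meets a bounded number of the boxes $z+Q_{6k}$. Therefore
$$\sum_{k/2<|\gamma|\le k}\nu(\gamma)I(\gamma)\le Ck^2\pi(k/2<\ell\le k)\,(tJ_0+\rho J_1).$$
Sum over $k$, and add $C\zeta_L$ for the fractures longer than $M/4$. This proves (8).

*Short fractures.* Here we use a local modification, as in [10]. Let $\gamma$ be pivotal, with $|\gamma|\le r$. Choose a crossing in $B\cup\gamma$, and list its sites outside $B$ as $v_1,v_2,\dots$, starting from the left. For some $j$, the site $v_j$ is pivotal for $B\cup\{v_1,\dots,v_{j-1}\}$.

By Lemma 1(c), one of $t$ and $\rho$ is at least $c$. If $t\ge c$, add $v_1,\dots,v_{j-1}$ as single-site pieces. Otherwise add each $v_i$ as a two-site fracture, together with its predecessor on the crossing. If $v_i$ starts the crossing, use its left neighbour outside $\Lambda$ instead. In both cases the newly broken sites of $\Lambda$ are exactly $v_1,\dots,v_{j-1}$.

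There are at most $C(r)$ possible families $A$ of added pieces, and each is present with probability at least $c^r$. Conditioning on the presence of $A$ gives $B$ the same law as adding $A$. A union bound therefore gives
$$I(\gamma)\le C(r)\sum_{v\in\gamma}I(\{v\}).$$

*Conclusion.* Since $\sum_{\gamma\ni v}\nu(\gamma)=\mu$, we obtain
$$J_1\le C(r)\mu J_0+C\varepsilon(r)(J_0+J_1)+C\zeta_L.$$
The constant multiplying $\varepsilon(r)$ does not depend on $r$, and $J_1\le\mu L^2$ is finite. Fix $r$ with $C\varepsilon(r)\le1/2$ and rearrange to get (7). ∎

### 4.3. The spanning strain

**Lemma 4.** There is a sequence $\beta_L\to0$, with $\beta_L\ge L^{-1/2}$, such that
$$P_L(1-P_L)\le\beta_L(\partial_tP_L+1)\tag{9}$$
at points that are neither $L$-low nor $L$-high, and
$$\partial_xP_L\le L\sqrt{\frac{\beta_L}{x(1-x)}}\tag{10}$$
at points that are not $L$-high. If $\mathbb E\ell^{2+\kappa}<\infty$ for some $\kappa>0$, then $\beta_L\le L^{-\eta}$ for some $\eta>0$.

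*Proof.* The crossing event $H$ depends on finitely many independent bits. There is one bit $\xi_v=1\{b_v\le x\}$ for each site. There is also one for each possible intersection $S=\gamma\cap\Lambda$, which records whether a fracture with that intersection is present.

Choose a column of $\Lambda$ uniformly at random, and read all bits whose sets meet it. Then repeatedly read the bits whose sets meet or neighbour a broken site known to be connected to the column. This determines $H$.

By Lemma 1(d), a bit whose set has at most $L^{1/4}$ sites is read with probability at most $\theta_L'=\theta_L+3L^{-1/2}$. The second term accounts for columns within distance $\sqrt L$ of a fixed site of the set.

We now use the OSSS inequality [20], as in [21]. It states that
$$\operatorname{Var}1_H\le\sum_i\mathbb P(\text{bit } i\text{ is read})\,\mathbb P(\text{resampling bit }i\text{ changes }1_H).$$
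For a bit with set $S$ and total intensity $m$, the last factor is at most $2mI(S)$. Hence
$$P_L(1-P_L)\le2\theta_L'(tJ_0+\rho J_1)+2\rho\sum_{|\gamma|>L^{1/4}}\nu(\gamma)I(\gamma).$$
Lemma 3 gives (9) with $\beta_L=C(\theta_L'+\varepsilon(L^{1/4})+\zeta_L)$ and $C\ge1$. This sequence has the stated decay.

For (10) we use the argument of O'Donnell and Servedio [22]. An unread bit does not affect the outcome, so
$$x(1-x)\,\partial_xP_L=\mathbb E\Big[1_H\sum_v(\xi_v-x)1\{\xi_v\text{ is read}\}\Big].$$
The summands are orthogonal, and each has second moment at most $x(1-x)\beta_L$. The Cauchy–Schwarz inequality gives (10). ∎

Define
$$t_c(\rho)=\inf\{t\ge0:(t,\rho)\text{ is low at no scale}\},\qquad x_c=1-e^{-t_c}.$$

At $\rho=0$ we have ordinary site percolation. There $f_n\to0$ for $t<t_0$, and $f_n\to1$ for $t>t_0$ [13]. A point that is low at scale $n$ has $f_{10^jn}\to0$. Hence $t_c(0)=t_0$, and $t_c$ is nonincreasing.

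**Proposition 5.**

(a) $\mathbb P(|X_L-x_c(\rho)|\le\sqrt{\beta_L})\to1$.

(b) For $\rho<\rho'$, we have $t_c(\rho)-t_c(\rho')\le K(\rho'-\rho)$. If $t_c(\rho')>0$, then also $t_c(\rho)-t_c(\rho')\ge\rho'-\rho$.

*Proof.* (a) Fix $\delta\in(0,1/2)$. We claim that, for large $L$,
$$P_L(t,\rho)\ge\delta\ \Longrightarrow\ P_L(t+\sqrt{\beta_L},\rho)\ge1-\delta.\tag{11}$$
Otherwise $P_L\in[\delta,1-\delta]$ on the whole interval. By Lemma 1, no point of the interval is then $L$-low or $L$-high. So (9) makes $P_L$ increase by at least $\delta^2/\sqrt{\beta_L}-\sqrt{\beta_L}>1$, which is impossible.

By openness, $(t_c,\rho)$ is low at no scale. Equations (3) and (4) give
$$P_L(t_c,\rho)\ge c_2:=\psi(c_0/4).\tag{12}$$

If $t_c>0$, this point is also high at no scale. Otherwise a slightly smaller $t$ would be both $L$-low and $L$-high for all large $L$, contradicting Lemma 1. In this case (3) and (4) give $P_L(t_c,\rho)\le1-c$. Applying (11) on each side of $t_c$, with $\delta$ arbitrarily small, proves (a). If $t_c=0$, only the upper side is needed.

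(b) For the upper bound we may assume $t_c(\rho')+K(\rho'-\rho)\le t_0$. Follow the segment
$$s\mapsto(t_c(\rho')+Ks,\ \rho'-s),\qquad0\le s\le\rho'-\rho.$$
At its start, $P_L\ge c_2$ by (12). As long as $P_L\ge c_2/2$, the point is not $L$-low, and (7) gives
$$dP_L/ds=KJ_0-J_1\ge-C\zeta_L.$$
Thus $P_L\ge c_2-o(1)$ on the whole segment. By Lemma 1(a), its endpoint is low at no scale. This is the upper bound.

For the lower bound, keep only the first site of each fracture added in passing from $\rho$ to $\rho'$. This shows that the model at $(t,\rho')$ dominates the model at $(t+\rho'-\rho,\rho)$. If $t<t_c(\rho')$, the second point is therefore low at some scale. Let $t\uparrow t_c(\rho')$. ∎

It follows that $t_c$ is continuous and decreases strictly until it reaches zero, at a density $\rho_2\le t_0$. We set $t_c=0$ at all larger densities, where $X_L\to0$ by monotonicity. Since $p_c>1/2$, there is a unique $\rho_1\in(0,\rho_2)$ with $x_c(\rho_1)=1/2$.

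## 5. Strength of Fractured Rocks

### 5.1. The strength curve

**Theorem 1.** Let $\mathbb E\ell^2<\infty$. For every $\rho\ge0$, the strength $\sigma_L$ converges in probability to
$$\sigma(\rho)=\begin{cases}\frac14e^{-\mu\rho},&0\le\rho\le\rho_1,\\[2pt] e^{-\mu\rho}\,x_c(\rho)\,(1-x_c(\rho)),&\rho_1\le\rho\le\rho_2,\\[2pt] 0,&\rho\ge\rho_2.\end{cases}$$
The function $\sigma$ is continuous. On $[0,\rho_2]$ it is strictly decreasing and satisfies
$$c(\rho_2-\rho)\le\sigma(\rho)\le K(\rho_2-\rho).$$
The critical densities obey
$$0<\rho_1\le\ln\frac1{2(1-p_c)},\qquad\frac{\ln2}K\le\rho_2-\rho_1\le\ln2.$$
The same limit holds for the confined sample when $N/L^2\to\rho$.

*Proof.* Let $w(v)=\nu\{\gamma:0,v\in\gamma\}$, so that $\sum_vw(v)=\mathbb E\ell^2$. The events that $0$ and $v$ lie on no fracture have covariance $q^2(e^{\rho w(v)}-1)$. Consequently
$$\mathbb EU=qL^2,\qquad L^{-2}\operatorname{Var}U\to s^2:=q^2\sum_{v\in\mathbb Z^2}(e^{\rho w(v)}-1)<\infty.\tag{13}$$

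The thresholds are independent of the fractures. Kolmogorov's bound for empirical distribution functions therefore gives
$$\sup_x|F(x)-Ux(1-x)|=O_{\mathbb P}(L).\tag{14}$$
Let $g(x)=x(1-x)$ for $x\le1/2$, and $g(x)=1/4$ otherwise. From (1), (13) and (14),
$$\sigma_L=q\,g(X_L)+O_{\mathbb P}(1/L).\tag{15}$$

Proposition 5(a) gives the limit. By Proposition 5(b) and continuity, the difference quotients of $t_c$ on $[0,\rho_2]$ lie in $[-K,-1]$. Together with $t_c(0)=t_0$, $t_c(\rho_1)=\ln2$ and $t_c(\rho_2)=0$, this gives the other claims about $\sigma$, $\rho_1$ and $\rho_2$.

*The confined sample.* The fractures contained in $\Lambda$ have total weight $(1+o(1))L^2$. Fix $\delta>0$, and put $\rho_+=\rho+\delta$ and $\rho_-=\max(\rho-\delta,0)$. With probability tending to one, the $N$ fractures can be sandwiched between Poisson families of contained fractures with densities $\rho_-$ and $\rho_+$.

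A site at distance $j$ from the boundary lies on a fracture leaving $\Lambda$ with probability at most $\rho_+\mathbb E[\ell;\ell>j]$. Such fractures therefore cover $o(L^2)$ sites on average. Letting $\delta\to0$ gives $U/L^2\to q$ in probability. By monotonicity, we also have $X_L\ge x_c(\rho_+)-o_{\mathbb P}(1)$.

For the opposite bound, take $t>t'>t_c(\rho_-)$. By Proposition 5(a), (3) and (4), the point $(t',\rho_-)$ is high at some fixed scale $n$. The rectangles in the proof of Lemma 1(b) that lie in $\Lambda$, farther than $n$ from its boundary, use only contained pieces.

Divide $\Lambda$ into $k$ horizontal strips. With probability tending to one, each strip contains a broken path at $t'$ that comes within $20n$ of both sides. The sites added between $t'$ and $t$ complete these paths independently, each with probability at least $(1-e^{-(t-t')})^{40n}$. Letting $L\to\infty$ and then $k\to\infty$ gives $X_L\le x_c(\rho_-)+o_{\mathbb P}(1)$.

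Since $x_c$ is continuous, $X_L\to x_c(\rho)$ in probability. Equations (1) and (14) finish the proof. ∎

### 5.2. Fluctuations

From here on, the sample is the one cut from the Poisson medium.

**Theorem 2.** Let $\mathbb E\ell^2<\infty$.

(a) For $\rho<\rho_1$, the variable $L(\sigma_L-q/4)$ converges in law to a centred Gaussian of variance $(q+s^2)/16$, with $s^2$ given by (13).

(b) For $\rho_1<\rho<\rho_2$,
$$\sup_y\mathbb P\big(|\sigma_L-y|\le\beta_L^{-1/4}/L\big)\to0,\qquad\mathbb P\big(|\sigma_L-\sigma(\rho)|\le2\sqrt{\beta_L}\big)\to1.$$

In (b), no choice of centring makes the fluctuations of order $1/L$. For bounded lengths, and for every power law with $\alpha>3$, they lie between $L^{-1+\eta'}$ and $L^{-\eta'}$ for some $\eta'>0$.

*Proof.* (a) Here $x_c>1/2$. By (14), $L^2\sigma_L=\max F$ with probability tending to one. Write
$$\frac{\max F-qL^2/4}{L}=\frac{\max F-U/4}{L}+\frac{U-qL^2}{4L}.$$
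Daniels' theorem [2] states that, for $n$ uniform fibers, $(\max F-n/4)/\sqrt n$ is asymptotically a centred Gaussian of variance $1/16$. Conditionally on the fractures, the first term therefore has a Gaussian limit of variance $q/16$. In particular, it is asymptotically independent of the second term.

It remains to prove a central limit theorem for $U$. Let $U_r$ count the sites on no fracture of length at most $r$. It is a sum of a bounded stationary field with finite range of dependence, so it is asymptotically Gaussian [23].

Write $U_r-U=\sum_v\chi_vY_v$. Here $\chi_v$ indicates that no fracture of length at most $r$ covers $v$, and $Y_v$ indicates that a longer one does. The two fields are independent, so
$$\operatorname{Cov}(\chi_uY_u,\chi_vY_v)=\mathbb E[\chi_u\chi_v]\operatorname{Cov}(Y_u,Y_v)+(\mathbb EY_0)^2\operatorname{Cov}(\chi_u,\chi_v).$$
The computation leading to (13) now gives $\operatorname{Var}(U_r-U)\le CL^2\varepsilon(r)$. Letting $r\to\infty$ shows that $(U-qL^2)/L$ has a Gaussian limit of variance $s^2$.

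(b) The second claim follows from (15) and Proposition 5(a).

For the first, fix a compact interval $V\subset(0,1/2)$ with $x_c$ in its interior. Let $x_L$ be the infimum of the $L$-high strains in $V$, or $1$ if there are none. By Proposition 5(a), Lemma 1(b) and the continuity of $P_L$, we have $X_L\in V\cap[0,x_L]$ with probability tending to one. On this set, (10) bounds the density of $X_L$ by $CL\sqrt{\beta_L}$.

The derivative $g'$ is bounded away from zero on $V$, and the error in (15) is $o_{\mathbb P}(\beta_L^{-1/4}/L)$. So, outside an event of vanishing probability that does not depend on $y$, the stated event confines $X_L$ to an interval of length $O(\beta_L^{-1/4}/L)$. Its probability is $O(\beta_L^{1/4})+o(1)$. ∎

### 5.3. Broader length distributions

The geometric part of the next result parallels that of [7] for ellipses. We include it to show that the range of Theorem 1 is optimal.

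**Theorem 3.** Let $\pi(\ell>n)\asymp n^{1-\alpha}$.

(a) If $1<\alpha<3$, then $\mathbb P(\sigma_L=0)\to1$ for every $\rho>0$.

(b) If $\alpha=3$ and $\rho>0$ is small enough, then $\sigma_L$ has no deterministic limit. Indeed, for every $\delta>0$,
$$\liminf_L\mathbb P(\sigma_L=0)>0,\qquad\liminf_L\mathbb P(|\sigma_L-q/4|<\delta)\ge\tfrac12.$$

*Proof.* Inequalities (3)–(5) do not use the second moment. A fracture longer than $12n$ whose first site lies in $Q_n$ must reach $\partial Q_{3n}$. Hence
$$1-f_n\le\exp(-c\rho n^{3-\alpha}).$$
By (3) and (4), $P_L(0,\rho)$ tends to one if $\alpha<3$, and stays bounded away from zero if $\alpha=3$. A crossing at zero strain gives $\sigma_L=0$.

Now let $\alpha=3$. The first inequality in (2) gives $\tau^*:=\sup_n\tau_n<\infty$. Fix $t\in(\ln2,t_0)$. Choose $\theta\in(0,c_0]$ such that $C\theta\le1/2$, with $C$ the constant in (4). Next choose $n$ with $f_n(t,0)<\theta$.

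For small $\rho$ we still have $f_n(t,\rho)<\theta$, and also $\rho\tau^*\le\theta/2$. By (5), $f_{10^jn}\le\theta$ for all $j$. Thus $\mathbb P(X_L>1/2)\ge1/2$ for large $L$.

Since $\mu<\infty$, we have $w(v)\to0$ as $|v|\to\infty$, and so $U/L^2\to q$ in probability. By (14), $\sigma_L=q/4+o_{\mathbb P}(1)$ on the event $X_L>1/2$. ∎

## 6. Conclusion

A large sample can fail in three ways. Below $\rho_1$, the spanning fracture appears only during the final avalanche, and the strength depends on the fracture shapes only through their mean length. Between $\rho_1$ and $\rho_2$, it appears while the bundle is still stable, and the fluctuations are of larger order. Above $\rho_2$, the limiting strength is zero.

The drop reported in [3] thus has a continuous limit. Failure by percolation extends over $(\rho_2-\rho_1)L^2$ added fractures and ends near $N=\rho_2L^2$. This picture holds for bounded lengths and for all power laws with $\alpha>3$. For samples cut from a larger rock, it fails when $\alpha\le3$.

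## 7. Open Questions

The function $x_c$ is characterized here by a finite-size criterion and two-sided slope bounds. We have no closed form for it, and none is known even for $x_c(0)=p_c$. Percolation universality suggests fluctuations of order $L^{-3/4}$ between $\rho_1$ and $\rho_2$, but Theorem 2 does not identify the exponent. The full limit law at $\alpha=3$ also remains open. So do the extensions to fractal fracture centres and local load sharing proposed in [3].
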